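\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\re}{Re}
\newcommand{\monH}{\mon H_\infty(B_{\ell_\infty})}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Multipliers of Dirichlet series and monomial convergence at the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $z$ be a point of the infinite dimensional polydisk, $z^*$ its decreasing rearrangement, and $S_n=\sum_{j\le n}z_j^{*2}$. Bayart, Defant, Frerick, Maestre and Sevilla-Peris proved that the monomial expansions of all bounded holomorphic functions converge absolutely at $z$ if $\limsup S_n/\log n<1$, and only if $\limsup S_n/\log n\le1$. We show that in the remaining critical case there is a second order term, of exact order $(\log n)^{1/3}$. There are absolute constants $0<c<C$ such that it is sufficient that $S_n\le\log n-C(\log n)^{1/3}$ for all large $n$, and necessary that $S_n\le\log n-c(\log n)^{1/3}$ for infinitely many $n$. In particular $(1/\sqrt n)$ is not a point of monomial convergence, which answers a question of these authors. We also show that no upper bound on $S_n$ is both necessary and sufficient. The results translate to multiplicative $\ell_1$-multipliers of bounded Dirichlet series.
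\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal H_\infty$ be the space of Dirichlet series $\sum a_nn^{-s}$ that define bounded holomorphic functions on $[\re s>0]$. It is known from \cite{DFOOS} and the work preceding it that $\sum|a_n|n^{-1/2}<\infty$ for all these series. One may ask which other completely multiplicative sequences $(b_n)$ can take the place of $(n^{-1/2})$, that is, which of them are $\ell_1$-multipliers for $\mathcal H_\infty$.

Bohr's substitution $z_j=p_j^{-s}$, where $p_j$ is the $j$th prime, turns this into a question on power series. Write $c_\alpha(f)$ for the monomial coefficients of a bounded holomorphic function $f$ on the open unit ball $B_{\ell_\infty}$ of $\ell_\infty$, and let
\[
\monH=\Big\{z\in B_{\ell_\infty}\ \Big|\ \sum_\alpha|c_\alpha(f)z^\alpha|<\infty\ \text{ for all } f\in H_\infty(B_{\ell_\infty})\Big\}.
\]
Then $(b_n)$ is an $\ell_1$-multiplier exactly when $(b_{p_j})$ lies in this set.

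Bohr \cite{Bohr} showed that the set contains $\ell_2\cap B_{\ell_\infty}$. Bohnenblust and Hille \cite{BH} showed that the exponent $2$ cannot be increased, and Defant, Maestre and Prengel \cite{DMP} that the set lies in $\ell_{2+\varepsilon}$ for each $\varepsilon>0$. The sharpest description known to us is due to Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite[Theorem 2.2]{BDFMS}; see also \cite[Chapter 10]{DGMS}. With $S_n(z)=\sum_{j\le n}z_j^{*2}$ it reads
\begin{equation}\label{old}
\limsup_n\frac{S_n(z)}{\log n}<1\ \Longrightarrow\ z\in\monH\ \Longrightarrow\ \limsup_n\frac{S_n(z)}{\log n}\le1 .
\end{equation}
They ask whether $(1/\sqrt n)$, the basic example on the boundary, belongs to the set (finitely many coordinates being disregarded). Later work has dealt with functions on $\ell_r$ \cite{BDS,GMMS}, and with entire and unbounded holomorphic functions \cite{Wang}. The constants in the Bohnenblust--Hille inequality, which is the main input for the first implication in \eqref{old}, have recently been shown to grow polynomially \cite{PT}.

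Our main result, Theorem~\ref{main}, concerns the normalized deficit
\[
\Delta_n(z)=\frac{\log n-S_n(z)}{(\log n)^{1/3}} .
\]
It gives absolute constants $0<c<C$ for which
\begin{equation}\label{new}
\liminf_n\Delta_n(z)>C\ \Longrightarrow\ z\in\monH\ \Longrightarrow\ \limsup_n\Delta_n(z)\ge c .
\end{equation}
So the deficit $\varepsilon\log n$ required in \eqref{old} can be lowered to $C(\log n)^{1/3}$, and this order is optimal. The question on $(1/\sqrt n)$ has a negative answer. The different limits on the two sides of \eqref{new} cannot be avoided (Proposition~\ref{noenvelope}). We do not determine the best values of $c$ and $C$, and we do not obtain a criterion that decides every sequence.

The necessary condition is proved with random polynomials in which the variables of small index select which variables of large index are active. This resembles the address function of Boolean analysis \cite{OD}.

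For the sufficient condition we keep a scheme from \cite{BDFMS,BPS}: the Bohnenblust--Hille inequality is applied to the last few variables of each monomial, and an $L_q$-estimate to the others. In those papers the $L_q$-estimate is hypercontractivity. We replace it by an inequality that also uses the supremum norm (Proposition~\ref{key}). Its proof moves the torus along Knothe's triangular map \cite{Kn} and continues the time parameter into the complex plane. Potential theory in one variable has been used for dimension-free distribution inequalities before, in a different way; see \cite{Br,NSV}.

Section~\ref{power} contains the results on power series and their proofs. Section~\ref{dirichlet} returns to Dirichlet series.

\section{Monomial expansion of $H_\infty$-functions at the critical rate}\label{power}

We use the following standard facts; see \cite[Section 2]{BDFMS}.
\begin{itemize}
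\item[(F1)] $\monH\subset c_0$, and $z\in\monH$ if and only if $z^*\in\monH$.
\item[(F2)] If $z\in\monH$, $x\in B_{\ell_\infty}$ and $|x_j|\le|z_j|$ for all large $j$, then $x\in\monH$.
\item[(F3)] A nonnegative $r\in B_{\ell_\infty}$ lies in $\monH$ if and only if there is $K$ such that
\[
L(f):=\sum_\alpha|c_\alpha(f)|r^\alpha\le K\|f\|_\infty
\]
for all polynomials $f$ in finitely many variables. (Use the closed graph theorem in one direction and Fej\'er means in the other.)
\end{itemize}

\subsection{Statement of the results}

\begin{theorem}\label{main}
There are absolute constants $0<c<C$ such that the following holds for every $z\in B_{\ell_\infty}$.
\begin{enumerate}
\item If $\liminf_n\Delta_n(z)>C$, then $z\in\monH$.
\item If $z\in\monH$, then $\limsup_n\Delta_n(z)\ge c$. Moreover,
\[
S_n(z)\le\log n+\log\log\log n+O(1).
\]
\end{enumerate}
\end{theorem}

Both implications of \eqref{old} are contained in this statement. For regular sequences it locates the transition.

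\begin{corollary}\label{family}
No sequence with $z_n=1/\sqrt n$ for all large $n$ belongs to $\monH$. Further, there is $a_*\in(0,\infty)$ with the following property. Let $a,\gamma>0$, and let $z\in B_{\ell_\infty}$ satisfy
\[
z_n=\frac1{\sqrt n}\Big(1-\frac a{(\log n)^\gamma}\Big)\qquad\text{for all large }n .
\]
Then $z\in\monH$ if $\gamma<2/3$, or if $\gamma=2/3$ and $a>a_*$. It does not belong to this set if $\gamma>2/3$, or if $\gamma=2/3$ and $a<a_*$.
\end{corollary}

\begin{proof}
For $\gamma<1$ we have $\log n-S_n(z)\sim\frac{2a}{1-\gamma}(\log n)^{1-\gamma}$. For $\gamma\ge1$, and for $z_n=1/\sqrt n$, the difference is $O(\log\log n)$. So $\Delta_n(z)$ tends to $\infty$, $6a$ or $0$ according as $\gamma<2/3$, $\gamma=2/3$ or $\gamma>2/3$. Apply Theorem~\ref{main}, and note that membership is monotone in $a$ by (F2).
\end{proof}

The next result shows that the upper limit in Theorem~\ref{main}(2) cannot be replaced by a lower limit. It is the only place where we use \cite{PT}.

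\begin{proposition}\label{noenvelope}
There is $C'>0$ such that for each infinite $\mathcal N\subset\mathbb N$ some $z\in\monH$ satisfies $S_n(z)\ge\log n-C'\log\log n$ for infinitely many $n\in\mathcal N$. Consequently, there is no function $\psi$ such that $\monH$ consists exactly of the $z\in B_{\ell_\infty}$ with $S_n(z)\le\psi(n)$ for all large $n$.
\end{proposition}

We fix some notation. Integrals and $L_q$-norms refer to the normalized Haar measure on a finite dimensional torus. The spectrum of a polynomial is the set of multi-indices with nonzero coefficient. We write $X\ll Y$ if $X\le C''Y$ with an absolute constant $C''$.

Given numbers $0<r_j\le1/2$ and a finite set $I$ of indices, put
\[
S(I)=\sum_{j\in I}r_j^2,\qquad Z_I=\prod_{j\in I}\frac1{1-r_j^2},\qquad \PP_I(\alpha)=\frac{r^{2\alpha}}{Z_I}\quad(\alpha\in\mathbb N_0^I),
\]
and $S_n=S(\{1,\dots,n\})$. Then $Z_I\ge e^{S(I)}$, and $\PP_I$ is a probability under which the $\alpha_j$ are independent geometric variables. The mean of $|\alpha|$ is at most $\frac43S(I)$, so that
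\begin{equation}\label{markov}
\PP_I(|\alpha|\le d)\ge\tfrac12\qquad\text{if }d\ge3S(I).
\end{equation}
Also $\PP_I(\alpha\ge\gamma)=r^{2\gamma}$ for each multi-index $\gamma$, and
\begin{equation}\label{mgf}
\sum_\alpha y^{|\alpha|}\,\PP_I(\alpha)=\prod_{j\in I}\frac{1-r_j^2}{1-yr_j^2}\le e^{2(y-1)S(I)}\qquad(1\le y\le2).
\end{equation}

\subsection{The probabilistic construction}

In this subsection the letter $\xi$ denotes independent standard complex Gaussian variables. We use the Gaussian form of the Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Ka}: for $m\ge2$,
\begin{equation}\label{ksz}
\E\sup_{z\in\T^n}\Big|\sum_{|\alpha|\le m}\xi_\alpha a_\alpha z^\alpha\Big|\ll\sqrt{n\log m}\,\Big(\sum|a_\alpha|^2\Big)^{1/2}.
\end{equation}

For a finite family $V=(V_\iota)$ of polynomials, let $|V(z)|_1$ and $|V(z)|_2$ be the $\ell_1$- and $\ell_2$-norms of its vector of values. Put
\[
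L(V)=\sum_\iota L(V_\iota),\qquad W(V)=\E\Big\|\sum_\iota\xi_\iota V_\iota\Big\|_\infty .
\]
Call $V$ \emph{admissible} if the $V_\iota$ have disjoint spectra and $|V(z)|_2\le1$ on the torus. The first lemma is a multilinear form of Chevet's inequality.

\begin{lemma}\label{chevet}
Suppose that $L(f)\le K\|f\|_\infty$ for all polynomials $f$. If $V^0,\dots,V^k$ are admissible families in disjoint sets of variables, then
\[
\prod_{i=0}^kL(V^i)\le2K\sqrt{k+1}\,\sum_{i=0}^kW(V^i).
\]
\end{lemma}

\begin{proof}
Let $f=\sum\xi_{\iota_0,\dots,\iota_k}V^0_{\iota_0}\cdots V^k_{\iota_k}$. The products have disjoint spectra and $\E|\xi|\ge1/2$, so $\E L(f)\ge\frac12\prod_iL(V^i)$.

Let $v_i$ range over the values of $V^i$ on the torus, multiplied by unimodular scalars. Consider the real Gaussian processes
\[
X_v=\re\langle\xi,v_0\otimes\dots\otimes v_k\rangle,\qquad Y_v=\sqrt{k+1}\,\sum_i\re\langle\xi^i,v_i\rangle,
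\]
with independent standard Gaussian vectors $\xi,\xi^0,\dots,\xi^k$. Since $|v_i|_2\le1$, telescoping gives
\[
\Big|\bigotimes_i v_i-\bigotimes_i v_i'\Big|_2^2\le(k+1)\sum_i|v_i-v_i'|_2^2 .
\]
Thus $\E|X_v-X_{v'}|^2\le\E|Y_v-Y_{v'}|^2$. The Sudakov--Fernique theorem \cite[Chapter 3]{LT} then gives $\E\sup X\le\E\sup Y$, that is, $\E\|f\|_\infty\le\sqrt{k+1}\sum_iW(V^i)$.
\end{proof}

One admissible family is at hand. If $T\ge\max(1,S(I))$, the monomials $Z_I^{-1/2}r^\alpha z^\alpha$ with $\alpha\in\mathbb N_0^I$ and $|\alpha|\le3T$ form an admissible family $U^I$. By \eqref{markov} and \eqref{ksz},
\begin{equation}\label{plain}
L(U^I)\ge\tfrac12\sqrt{Z_I},\qquad W(U^I)\ll\sqrt{|I|\log(3T)} .
\end{equation}
The next lemma builds a family for which the $\ell_1$-norm is much smaller than the trivial bound $\sqrt{|D|}$. At each point, the variables in $A$ single out a small part of $D$.

\begin{lemma}\label{address}
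Let $a\in\mathbb N$, and let $A,D$ be disjoint finite sets of indices with $a\le S(A)\le a+1$ and $S(D)\ge200$. Put $M=(|A|+1)^{6(a+1)}$, and assume that $r_j\le M^{-2}$ for $j\in D$. Then there is an admissible family $V=(V_j)_{j\in D}$ in the variables $A\cup D$ such that
\[
L(V)\ge e\sqrt{Z_A},\qquad\sup_z|V(z)|_1\le2\big(e^{-a/6}\sqrt{|D|}+M\big).
\]
\end{lemma}

\begin{proof}
Write $Z=Z_A$, $s=S(D)$ and $d=3(a+1)$. Let $P$ be the Taylor polynomial of degree $d$ of $\prod_{j\in A}(1-r_jx_j)^{-1/2}$, and let $\Phi=P^2$. Then $0\le c_\alpha(\Phi)\le r^\alpha$, with equality on the right if $|\alpha|\le d$. Hence $\|\Phi\|_2^2\le Z$, and $L(\Phi)\ge Z/2$ by \eqref{markov}. The nonconstant coefficients of $(1-x)^{-1/2}$ are at most $1/2$, so
\[
\|P\|_2^2\le\prod_{j\in A}\Big(1+\frac{r_j^2}{4(1-r_j^2)}\Big)\le e^{S(A)/3}\le e^{-a/6}\sqrt Z .
\]
With $\sigma(Q)=\sum|c_\alpha(Q)|$ we also have $\sigma(\Phi)\le\sigma(P)^2\le(|A|+1)^{2d}=M$.

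Let $\omega_j$, $j\in D$, be independent and uniform on $\T^A$. For $b_j\ge0$ and $\gamma\in\mathbb Z^A\setminus\{0\}$ we have $\E|\sum_jb_j\omega_j^\gamma|\le(\sum b_j^2)^{1/2}$. Expanding $|Q|^2$ in its Fourier series, we get for any polynomial $Q$
\[
\E\sup_{x\in\T^A}\sum_{j\in D}b_j|Q(\omega_jx)|^2\le\|Q\|_2^2\sum_jb_j+\sigma(Q)^2\Big(\sum_jb_j^2\Big)^{1/2}.
\]
Take first $Q=\Phi$, $b_j=r_j^2$, and then $Q=P$, $b_j=r_j$. Since $|P|^2=|\Phi|$,
\begin{align*}
\E\sup_x\sum_jr_j^2|\Phi(\omega_jx)|^2&\le sZ+\sqrt s\le2sZ,\\
\E\sup_x\sum_jr_j|\Phi(\omega_jx)|&\le\sqrt{sZ}\,\big(e^{-a/6}\sqrt{|D|}+M\big).
\end{align*}
By Markov's inequality we can fix the $\omega_j$ so that both suprema are at most three times these bounds. Put
\[
V_j(x,y)=(6sZ)^{-1/2}\,r_jy_j\,\Phi(\omega_jx),\qquad x\in\T^A,\ y\in\T^D .
\]
This family is admissible and satisfies the $\ell_1$-estimate. Finally,
\[
L(V)=(6sZ)^{-1/2}sL(\Phi)\ge\sqrt{sZ/24}\ge e\sqrt Z.\qedhere
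\]
\end{proof}

We shall use $k$ such families, and each will gain a factor $e$. They require $a$ to be of order $k$, which makes $\log M$ of order $k^3$. The exponent $1/3$ arises because $M$ has to stay below a power of $n$.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $z\in\monH$ and $r_j=\min(z_j^*,1/2)$. By (F1)--(F3), $S_n=S_n(z)+O(1)$ and $L(f)\le K\|f\|_\infty$ for some $K$. We may assume that $S_n\to\infty$.

Lemma~\ref{chevet} with $k=0$ and \eqref{plain} give $e^{S_n}\ll K^2n\log(3S_n)$ for large $n$. This proves the second assertion. In particular $S_j\le2\log j$ for large $j$, and therefore
\begin{equation}\label{small}
r_j^2\le S_j/j\le S_je^{-S_j/2}\le e^{-S_j/3}\qquad\text{for large }j .
\end{equation}

Let $c=10^{-3}$ and suppose that $\limsup\Delta_n(z)<c$. Then for large $j$ we have $\log j\le2S_j$, and hence
\begin{equation}\label{lower}
\log j\le S_j+2cS_j^{1/3}.
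\end{equation}
Take $n$ large and put
\[
T=S_n,\qquad k=\lfloor T^{1/3}/600\rfloor,\qquad a=603k,\qquad N=\exp(T+3cT^{1/3}).
\]
Choose consecutive intervals $A_1,\dots,A_k$, starting at $1$, with $a\le S(A_i)\le a+1$. Their last element $n_0$ satisfies $S_{n_0}\le2ka<T$. So $n_0<n$ and $\log(n_0+1)\le5ka$. Let $I=\{n_0+1,\dots,n\}$.

Next choose consecutive intervals $D_1,\dots,D_k$, starting at $n+1$, with $200\le S(D_i)\le201$. Their last element $n'$ satisfies $S_{n'}\le T+a/3\le2T$. By \eqref{lower},
\[
n\le N,\qquad n'\le e^{a/3}N .
\]

For each pair $A_i,D_i$, the number $M$ of Lemma~\ref{address} satisfies
\[
\log M\le8a\cdot5ka=40\cdot603^2k^3\le T/12 .
\]
By \eqref{small}, $r_j\le e^{-T/6}\le M^{-2}$ on $D_i$. The lemma gives admissible families $V^1,\dots,V^k$ with $L(V^i)\ge e\sqrt{Z_{A_i}}$ and $|V^i(z)|_1\le4\sqrt N$. Consequently
\[
W(V^i)\le4\sqrt N\;\E\max_{j\in D_i}|\xi_j|\ll\sqrt{N\log n'}\ll\sqrt{NT}.
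\]
By \eqref{plain}, $V^0=U^I$ also satisfies $W(V^0)\ll\sqrt{NT}$. Since $Z_I\prod_iZ_{A_i}\ge e^T$, Lemma~\ref{chevet} yields
\[
e^ke^{T/2}\ll K(k+1)^{3/2}\sqrt{NT}\ll KT\exp\big(T/2+\tfrac32cT^{1/3}\big).
\]
This is false for large $n$, because $\frac32c<\frac1{600}$.
\end{proof}

\subsection{Tools}

We need two known inequalities. The first is Weissler's hypercontractive estimate \cite{We}, in several variables as in \cite{Ba}. For a polynomial $g$,
\begin{align}
\sum_\alpha(q/2)^{|\alpha|}|c_\alpha(g)|^2&\le\|g\|_q^2&&(1\le q\le2),\label{hyp1}\\
\|g\|_{2b}&\le b^{m/2}\|g\|_2&&(b\ge1,\ \deg g\le m).\label{hyp2}
\end{align}
By Minkowski's inequality, \eqref{hyp2} remains true for coefficients in a Hilbert space. We denote the norm of such a space by $|\cdot|$.

The second is the hypercontractive Bohnenblust--Hille inequality \cite{DFOOS}. There is an absolute constant $C_0\ge1$ such that every $d$-homogeneous polynomial $P$ satisfies
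\begin{equation}\label{bh}
\Big(\sum_\alpha|c_\alpha(P)|^{\frac{2d}{d+1}}\Big)^{\frac{d+1}{2d}}\le C_0^d\|P\|_\infty .
\end{equation}

For Borel maps $\phi:\T^N\to\mathbb R^N$ and $v:\T^N\to(0,\infty)$ we write $ze^{i\zeta\phi(z)}$ for the point with coordinates $z_je^{i\zeta\phi_j(z)}$. We call $(\phi,v)$ a \emph{transport pair} if
\begin{equation}\label{pair}
\int G\big(ze^{is\phi(z)}\big)\,v(z)^s\,dz\le\int G(z)\,dz
\end{equation}
for all $0\le s\le1$ and all Borel functions $G\ge0$. We shall look for a pair in which $\phi$ is small and $v$ nearly dominates the square of a given polynomial.

\begin{lemma}\label{block}
Let $u$ exceed a suitable absolute constant. Let $\Psi$ be a polynomial on $\mathbb C^N$ with values in a Hilbert space, with $\deg\Psi\le u/10$ and $\|\Psi\|_2=1$. Let $\Psi^{(j)}$ be the sum of its terms that contain $z_j$, and put
\[
J=\big\{j\ \big|\ \|\Psi^{(j)}\|_2^2>e^{-u/2}\big\}.
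\]
Let $\Psi''$ be the sum of the terms whose degree in the variables from $J$ is at least $48$. Then $|J|\le ue^{u/2}$, and there is a transport pair $(\phi,v)$ such that the set
\[
E=\big\{\max_j|\phi_j|>e^{-u/20}\big\}\cup\big\{|\Psi|^2>u^{100}v\big\}
\]
satisfies $\int_E|\Psi|^2\le e^{-u/10}+4\|\Psi''\|_2^2$.
\end{lemma}

\begin{proof}
Parseval's identity gives $\sum_j\|\Psi^{(j)}\|_2^2\le u$, and the bound on $|J|$ follows. Renumber the variables so that $J=\{1,\dots,l\}$, where $l\ge0$. Put $w=1+|\Psi|^2$, and let $w_j\ge1$ be the integral of $w$ over $z_{j+1},\dots,z_N$. For $j\le l$ let $\phi_j=0$. For $j>l$ let $\mu_j=w_j/w_{j-1}$ and
\[
\phi_j(z_1,\dots,z_{j-1},e^{i\theta})=\int_0^\theta\big(\mu_j(z_1,\dots,z_{j-1},e^{i\tau})-1\big)\,d\tau .
\]
This is $2\pi$-periodic in $\theta$, as $\mu_j$ has mean $1$ in $z_j$. The map $\theta\mapsto\theta+s\phi_j$ is a diffeomorphism of the circle with derivative $1-s+s\mu_j\ge\mu_j^s$. Changing variables successively in $z_N,\dots,z_{l+1}$ proves \eqref{pair} with
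\[
v=\prod_{j>l}\mu_j=w/w_l .
\]

We estimate $\phi_j$ for $j>l$. Let $I_j(z_1,\dots,z_{j-1})$ be the integral of $|\Psi^{(j)}|^2$ over $z_j,\dots,z_N$. Fix $z_1,\dots,z_{j-1}$ and regard $\Psi$ as a function of $z_j$ with values in the $L_2$-space of the later variables. It has the form $x+y(z_j)$, where $y$ comes from $\Psi^{(j)}$ and has mean zero. Then $w_j=1+|x+y|^2$ and $w_{j-1}=1+|x|^2+I_j$, so that
\[
\int|w_j-w_{j-1}|\,dz_j\le2|x|\sqrt{I_j}+2I_j\le4\sqrt{w_{j-1}I_j}.
\]
Hence $|\phi_j|\le8\pi(I_j/w_{j-1})^{1/2}$, and this bound depends only on $z_1,\dots,z_{j-1}$. By Jensen's inequality and \eqref{hyp2},
\[
\int w\,\phi_j^4\ll\int\frac{I_j^2}{w_{j-1}}\le\|\Psi^{(j)}\|_4^4\le4^{u/10}\|\Psi^{(j)}\|_2^4\le4^{u/10}e^{-u/2}\|\Psi^{(j)}\|_2^2 .
\]
Summing over $j$, the integral of $w$ over the first set in the definition of $E$ is $\ll u\,4^{u/10}e^{u/5-u/2}$. For large $u$ it is at most $\frac12e^{-u/10}$.

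On the second set we have $w_l>u^{100}$, since $|\Psi|^2\le vw_l$. Write $\Psi=\Psi'+\Psi''$. Let $b,b',b''$ be the $L_2$-norms of $\Psi,\Psi',\Psi''$ in the variables outside $J$; they are functions of $z_1,\dots,z_l$. As $w_l=1+b^2$, the second set lies in $\{b>2u^{48}\}$. As $b\le2\max(b',b'')$,
\[
\int_{b>2u^{48}}|\Psi|^2=\int_{b>2u^{48}}b^2\le4\int_{b'>u^{48}}b'^2+4\|\Psi''\|_2^2 .
\]
Now $b'$ is the norm of a Hilbert space valued polynomial of degree less than $48$, so $\int b'^{\,2u}\le u^{48u}$ by \eqref{hyp2}. The first term on the right is therefore at most $4u^{96-48u}\le\frac12e^{-u/10}$.
\end{proof}

For the rest of this subsection we assume that
\begin{equation}\label{standing}
0<r_j\le\tfrac12,\qquad r_j^2\le e^{-S_j}\quad(1\le j\le n),\qquad S_n\le T,\qquad T\ge T_0,
\end{equation}
where $T_0$ is a sufficiently large absolute constant. We write $Z$ and $\PP$ for $Z_I$ and $\PP_I$ with $I=\{1,\dots,n\}$. Since $\sum r_j^4\le\sum r_j^2e^{-S_j}\le\int_0^\infty e^{-x}dx$, we have $Z\le e^{T+1}$.

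Put $t=1000\,T^{2/3}$ and $t_i=(1.01)^{i-1}t$ for $i\ge1$. Split the indices into the blocks
\[
B_0=\{j\mid S_j\le t\},\qquad B_i=\{j\mid t_i<S_j\le t_{i+1}\}\quad(i\ge1).
\]
The nonempty ones are $B_0,\dots,B_\ell$, with $\ell\ll\log T$. For $1\le i\le\ell$ we have $t_i\le T$, $S(B_i)\le t_i/100+1$, and $r_j^2\le e^{-t_i}$ on $B_i$.

Call a multi-index \emph{regular} if its degree is at most $4t$ on $B_0$ and at most $t_i/10$ on each $B_i$, $i\ge1$. Its degree on $B_0\cup\dots\cup B_{i-1}$ is then at most $4t+10(t_i-t)\le10t_i$, and its total degree is at most $11T$. By \eqref{mgf} with $y=2$,
\begin{equation}\label{irregular}
\PP(\alpha\text{ is not regular})\le2^{-4t}e^{2t}+\sum_{i=1}^\ell2^{-t_i/10}e^{t_i/50+2}\le e^{-t/25}.
\end{equation}

\begin{lemma}\label{global}
Assume \eqref{standing}. Let $h$ be a polynomial on $\mathbb C^n$ whose spectrum consists of regular multi-indices, with $|c_\alpha(h)|^2\le\PP(\alpha)$ for all $\alpha$. Then there are a transport pair $(\phi,v)$ and a Borel set $E\subset\T^n$ such that $\int_E|h|^2\le e^{-t/12}$ and
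\[
\max_j|\phi_j|\le e^{-t/20},\qquad|h|^2\le e^{8t}v\qquad\text{outside }E .
\]
\end{lemma}

\begin{proof}
Write $z=(x_0,\dots,x_\ell)$ according to the blocks, and $x_{<i}=(x_0,\dots,x_{i-1})$. Let $h_i(x_0,\dots,x_i)$ be the $L_2$-norm of $h$ in the later blocks. Thus $h_\ell=|h|$ and $\|h_i\|_2\le1$. By \eqref{hyp2}, the set $E_0=\{h_0^2>e^{7t}\}$ satisfies
\[
\int_{E_0}|h|^2\le e^{-7t}\int h_0^4\le e^{-7t}4^{4t}\le e^{-t}.
\]

Let $i\ge1$ and fix $x_{<i}$ with $h_{i-1}\ne0$. Apply Lemma~\ref{block} with $u=t_i$ to
\[
\Psi(x_i)=h(x_{<i},x_i,\,\cdot\,)/h_{i-1}(x_{<i}),
\]
which takes values in the $L_2$-space of the later blocks and has $|\Psi|=h_i/h_{i-1}$. We get a set $J\subset B_i$, a pair $(\phi^i,v_i)$ on $\T^{B_i}$ and an exceptional set. The explicit construction shows that they depend measurably on $x_{<i}$. Where $h_{i-1}=0$ we take $\phi^i=0$, $v_i=1$ and no exceptional set. Let $E_i\subset\T^n$ consist of the points whose $x_i$ is exceptional for $x_{<i}$. Then
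\begin{equation}\label{Ei}
\int_{E_i}|h|^2\le e^{-t_i/10}+4\int h_{i-1}^2\|\Psi''\|_2^2\,dx_{<i}.
\end{equation}

To bound the last term, let $I=B_i\cup\dots\cup B_\ell$. For $\beta\in\mathbb N_0^I$ let $H_\beta(x_{<i})$ be the coefficient of the corresponding monomial in $h$. It has degree at most $10t_i$, and $\|H_\beta\|_2^2\le\PP_I(\beta)$. By \eqref{hyp2},
\begin{equation}\label{fourth}
\int\sum_\beta\frac{|H_\beta|^4}{\PP_I(\beta)}\le4^{10t_i}.
\end{equation}
For every $x_{<i}$ we have $S(J)\le t_ie^{t_i/2}e^{-t_i}\le e^{-t_i/3}$. So the set $\Gamma$ of those $\beta$ that have degree at least $48$ on $J$ satisfies
\[
\PP_I(\Gamma)\le\sum_{\gamma\in\mathbb N_0^J,\ |\gamma|=48}r^{2\gamma}\le S(J)^{48}\le e^{-16t_i}.
\]
By the Cauchy--Schwarz inequality,
\[
h_{i-1}^2\|\Psi''\|_2^2=\sum_{\beta\in\Gamma}|H_\beta|^2\le e^{-8t_i}\Big(\sum_\beta\frac{|H_\beta|^4}{\PP_I(\beta)}\Big)^{1/2}.
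\]
By \eqref{fourth}, the integral in \eqref{Ei} is at most $e^{-8t_i}2^{10t_i}\le e^{-t_i}$. Thus $E=\bigcup_{i=0}^\ell E_i$ satisfies $\int_E|h|^2\le e^{-t/12}$.

Put $\phi=(0,\phi^1,\dots,\phi^\ell)$ and $v=v_1\cdots v_\ell$. Both $\phi^i$ and $v_i$ depend only on $x_0,\dots,x_i$. We may therefore apply \eqref{pair} successively in $x_\ell,\dots,x_1$, and find that $(\phi,v)$ is a transport pair. Outside $E$ the bound on $\phi$ is clear, and either $h=0$ or
\[
|h|^2=h_0^2\prod_{i=1}^\ell\frac{h_i^2}{h_{i-1}^2}\le e^{7t}T^{100\ell}v\le e^{8t}v .\qedhere
\]
\end{proof}

We can now prove the main estimate. To place it, take $\delta=T^{-1/3}$. Hypercontractivity then bounds $L(g)$ by $\exp(T/2+O(T^{2/3}))\|g\|_q$. The proposition reduces $T^{2/3}$ to $T^{1/3}$, at the price of a small change in the exponent of $\|g\|_q$.

\begin{proposition}\label{key}
There is an absolute constant $C_1$ with the following property. Assume \eqref{standing}, and let $0<\delta\le T^{-1/3}$ and $1/q=1/2+\delta$. Then every polynomial $g$ on $\mathbb C^n$ with $\|g\|_\infty\le1$ satisfies
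\[
L(g)\le\exp\big(T/2+C_1T^{1/3}\big)\,\|g\|_q^{\,1-\delta T^{-2/3}} .
\]
\end{proposition}

\begin{proof}
We have $L(g)=\sqrt Z\sum_\alpha|c_\alpha|\sqrt{\PP(\alpha)}$, where $c_\alpha=c_\alpha(g)$. Note that $2/q=1+2\delta$. By \eqref{hyp1}, two applications of the Cauchy--Schwarz inequality, \eqref{mgf} and \eqref{irregular},
\begin{align*}
\sum_{\alpha\text{ not regular}}|c_\alpha|\sqrt{\PP(\alpha)}
&\le\|g\|_q\Big(\sum_{\alpha\text{ not regular}}(1+2\delta)^{|\alpha|}\PP(\alpha)\Big)^{1/2}\\
&\le\|g\|_q\big(e^{10\delta T}e^{-t/25}\big)^{1/4}\le\|g\|_q .
\end{align*}

Now fix $m\le11T$ and let $g_m$ be the $m$-homogeneous part of $g$, which we may assume nonzero. Then $\|g_m\|_\infty\le1$ and $\gamma:=\|g_m\|_q\le\|g\|_q\le1$. Choose $h$ as in Lemma~\ref{global} with
\[
\sum_{\alpha\text{ regular},\ |\alpha|=m}|c_\alpha|\sqrt{\PP(\alpha)}=\int g_m\overline h ,
\]
and let $\phi,v,E$ be given by that lemma. Put $\eta=120/t$ and $\lambda=e^{16t}\gamma^{-4\eta}\ge1$. We divide the torus into three sets.

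\emph{The set $E$.} By \eqref{hyp1}, $\|g_m\|_2\le e^{\delta m}\gamma$. Hence
\[
\int_E|g_mh|\le e^{11\delta T-t/24}\gamma\le\gamma .
\]

\emph{The set $\{|h|\le\lambda\}\setminus E$.} The exponent conjugate to $q$ satisfies $1/q'=1/2-\delta$, and $\|h\|_2\le1$. So $\|h1_{|h|\le\lambda}\|_{q'}\le\lambda^{2\delta}$. By H\"older's inequality this set contributes at most
\[
\lambda^{2\delta}\gamma=e^{32\delta t}\gamma^{1-8\eta\delta}\le e^{32000\,T^{1/3}}\gamma^{1-\delta T^{-2/3}} .
\]

\emph{The set $\Omega=\{|h|>\lambda\}\setminus E$.} Consider the entire function
\[
F(\zeta)=\int_\Omega g_m\big(ze^{i\zeta\phi(z)}\big)\,\overline{h(z)}\,dz .
\]
We have to estimate $F(0)$. Let $R=e^{t/40}$. For $|\zeta|\le R$ and $z\in\Omega$, the coordinates of $ze^{i\zeta\phi(z)}$ have modulus at most $\exp(e^{-t/40})$. By homogeneity,
\[
|F(\zeta)|\le\exp\big(11Te^{-t/40}\big)\le2\qquad(|\zeta|\le R).
\]
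For $3/4\le s\le1$ we have on $\Omega$
\[
v^s\ge\big(e^{-8t}|h|^2\big)^s\ge e^{-8t}|h|^{3/2}\ge e^{-8t}\lambda^{1/2}|h| .
\]
Together with \eqref{pair} this gives
\[
|F(s)|\le e^{8t}\lambda^{-1/2}\|g_m\|_1\le\gamma^{1+2\eta}\qquad(3/4\le s\le1).
\]

We combine the two bounds by the two-constants argument. The Green function of $\mathbb C\setminus[3/4,1]$ with pole at infinity is
\[
\mathcal G(\zeta)=\log\big|x+\sqrt{x^2-1}\big|,\qquad x=8\zeta-7 .
\]
It vanishes on the segment, is at least $\log|x|\ge\log R$ on $|\zeta|=R$, and $\mathcal G(0)=\log(7+\sqrt{48})<3$. Therefore
\[
\log|F(\zeta)|\le\log2+\Big(1-\frac{\mathcal G(\zeta)}{\log R}\Big)\log\gamma^{1+2\eta}
\]
on the boundary of the slit disk. By the maximum principle the same holds inside. Since $3/\log R=\eta\le1/2$, we obtain $|F(0)|\le2\gamma^{(1+2\eta)(1-\eta)}\le2\gamma$.

It remains to add the three contributions, to sum over the at most $11T+1$ values of $m$, and to use $Z\le e^{T+1}$.
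\end{proof}

\subsection{Proof of Theorem~\ref{main}: the sufficient condition}

With $C_0$ from \eqref{bh} and $C_1$ from Proposition~\ref{key}, put
\[
Y=e^6(2C_0)^4,\qquad\kappa=4(C_1+\log Y+2),\qquad C=\kappa+3 .
\]
Let $\liminf\Delta_n(z)>C$. By Bohr's theorem we may assume that $z\notin\ell_2$. For large $j$ we have $\log j\ge S_j(z)+CS_j(z)^{1/3}$. Since $x\le\exp(3x^{1/3})$ for $x\ge0$, it follows that
\[
z_j^{*2}\le S_j(z)/j\le\exp\big(-S_j(z)-\kappa S_j(z)^{1/3}\big).
\]
Deleting finitely many terms of $z^*$ only decreases the partial sums. In this way we get a sequence $r$ with $S_j\to\infty$ and
\begin{equation}\label{H}
0<r_j\le\tfrac12,\qquad r_j^2\le\exp\big(-S_j-\kappa S_j^{1/3}\big)\qquad\text{for all }j .
\end{equation}
By (F1)--(F3) it suffices to bound $L(f)$ uniformly over polynomials $f$ with $\|f\|_\infty\le1$. Comparison with an integral gives
\begin{equation}\label{riemann}
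\sum_{j>n}r_j^2e^{-\varepsilon S_j}\le\frac{e^{-\varepsilon S_n}}\varepsilon\qquad(\varepsilon>0).
\end{equation}
In particular, $r\in\ell_\rho$ for every $\rho>2$.

\emph{Splitting the monomials.} Fix a large integer $k_0\ge T_0$. For $k\ge k_0$ let
\[
n_k=\max\{n\mid S_n\le k\},\qquad d_k(\alpha)=\sum_{j>n_k}\alpha_j .
\]
Then $k-1/4<S_{n_k}\le k$.

Consider first the $\alpha$ with $d_{k_0}(\alpha)\le k_0^{1/3}$. Fix their first $n_{k_0}$ entries, and apply \eqref{bh} and H\"older's inequality in the remaining variables. Their total contribution to $L(f)$ is at most
\[
\prod_{j\le n_{k_0}}\frac1{1-r_j}\ \Big(1+\sum_{1\le d\le k_0^{1/3}}C_0^d\,\|r\|_{\frac{2d}{d-1}}^d\Big)<\infty .
\]

For every other $\alpha$ there is $k\ge k_0$ with $d_k(\alpha)>k^{1/3}$ and $d_{k+1}(\alpha)\le(k+1)^{1/3}$. Fix $k$ and an integer $d>k^{1/3}$. Let $\Gamma$ be the set of multi-indices $\beta$ in the variables $j>n_k$ that have degree $d$, and have degree at most $2k^{1/3}$ in the variables $j>n_{k+1}$. Write $f=\sum_\beta f_\beta(x)y^\beta$, where $x$ stands for the first $n_k$ variables and $y$ for the others. It is enough to show that the quantities
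\[
\Sigma_{k,d}=\sum_{\beta\in\Gamma}r^\beta L(f_\beta)
\]
have a sum over $k$ and $d$ that is bounded independently of $f$.

\emph{Applying the two inequalities.} Put $\delta=1/(2d)$ and $q=2d/(d+1)$. Then $1/q=1/2+\delta$ and $\delta\le k^{-1/3}$. For fixed $x$, apply \eqref{bh} to the $d$-homogeneous part of $f(x,\cdot)$, and then integrate in $x$. This gives
\[
\sum_{|\beta|=d}\|f_\beta\|_q^q\le C_0^{dq}.
\]
Each $f_\beta$ has supremum norm at most $1$, so Proposition~\ref{key} applies to it with $T=k$. Let $\rho$ be the exponent conjugate to $q/(1-\delta k^{-2/3})$. By H\"older's inequality,
\begin{equation}\label{holder}
\Sigma_{k,d}\le\exp\big(k/2+C_1k^{1/3}\big)\,C_0^d\,\Big(\sum_{\beta\in\Gamma}r^{\rho\beta}\Big)^{1/\rho}.
\end{equation}
Here $1/\rho=1/2-\delta'$, where $\delta(1-k^{-2/3})\le\delta'\le\delta$. Thus $2\le\rho\le4$, $\rho-2=2\rho\delta'$ and $\rho\delta'\ge\delta$.

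\emph{The sum over $\Gamma$.} For $j>n_k$ we have $S_j>k$, and \eqref{H} gives
\[
r_j^\rho=r_j^2\,(r_j^2)^{\rho\delta'}\le\exp\big(-\rho\delta'(k+\kappa k^{1/3})\big)\,a_j,\qquad a_j:=r_j^2e^{-\delta(S_j-k)} .
\]
By \eqref{riemann}, $\sum_{j>n_k}a_j\le3d$. Moreover $\sum_{n_k<j\le n_{k+1}}a_j\le2$, and $Ya_j\le Ye^{-k}\le1/2$ as $k_0$ is large. Each $\beta\in\Gamma$ has degree at least $d-2k^{1/3}$ in the variables $n_k<j\le n_{k+1}$. Hence
\begin{align*}
\sum_{\beta\in\Gamma}a^\beta&\le Y^{2k^{1/3}-d}\prod_{n_k<j\le n_{k+1}}\frac1{1-Ya_j}\prod_{j>n_{k+1}}\frac1{1-a_j}\\
&\le Y^{2k^{1/3}-d}e^{4Y+6d}=(2C_0)^{-4d}\,Y^{2k^{1/3}}e^{4Y}.
\end{align*}
We also have
\[
d\delta'\big(k+\kappa k^{1/3}\big)\ge\tfrac12\big(1-k^{-2/3}\big)\big(k+\kappa k^{1/3}\big)\ge\frac k2+\Big(\frac\kappa4-\frac12\Big)k^{1/3}.
\]
Since $1/4\le1/\rho\le1/2$, it follows that
\[
\Big(\sum_{\beta\in\Gamma}r^{\rho\beta}\Big)^{1/\rho}\le(2C_0)^{-d}e^{2Y}\exp\Big(-\frac k2+\Big(\log Y+\frac12-\frac\kappa4\Big)k^{1/3}\Big).
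\]
Inserting this into \eqref{holder} and recalling the value of $\kappa$, we get
\[
\Sigma_{k,d}\le e^{2Y}\,2^{-d}\,e^{-k^{1/3}} .
\]
This is summable over $k$ and $d$, and the proof is complete.\qed

\subsection{Dismissing growth conditions}

Pellegrino and Teixeira \cite[Theorem A]{PT} proved that \eqref{bh} holds with $C_0^d$ replaced by $K_0d^{B}$, for absolute constants $K_0,B>0$.

\begin{proof}[Proof of Proposition~\ref{noenvelope}]
For large $N$ let $\sigma=\log N-(2B+4)\log\log N$ and $\rho_N=\sqrt{\sigma/N}$. Let $f$ be a polynomial in $N$ variables with $\|f\|_\infty\le1$. The number $M_d=\binom{N+d-1}d$ of monomials of degree $d$ is at least $(N/d)^d$. The quoted result and H\"older's inequality give
\begin{align*}
\sum_{\beta\ne0}|c_\beta(f)|\rho_N^{|\beta|}&\ll\sum_{d\ge1}d^B\rho_N^dM_d^{\frac12-\frac1{2d}}
\le\frac1{\sqrt N}\sum_{d\ge1}d^{B+\frac12}\big(M_d\rho_N^{2d}\big)^{1/2}\\
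&\ll\Big(\frac1N\sum_{d\ge1}d^{2B+3}M_d\rho_N^{2d}\Big)^{1/2}.
\end{align*}
Now $d^{2B+3}\ll\sigma^{2B+3}(1+1/\sigma)^d$, and
\[
\sum_{d\ge0}M_d\Big(\frac{\sigma+1}N\Big)^d=\Big(1-\frac{\sigma+1}N\Big)^{-N}\ll e^\sigma .
\]
Therefore $\sum_{\beta\ne0}|c_\beta(f)|\rho_N^{|\beta|}\ll(\log N)^{-1/2}$.

Let $n_0=0$. Choose $n_1<n_2<\cdots$ in $\mathcal N$ with $N_k=n_k-n_{k-1}\ge n_k/2$, and put $z_j=\rho_{N_k}$ for $n_{k-1}<j\le n_k$. Let $f$ be any polynomial with $\|f\|_\infty\le1$. Consider its monomials whose last variable lies in the $k$th block. Fixing their exponents in the earlier blocks, we see that they contribute
\[
\ll(\log N_k)^{-1/2}\prod_{j\le n_{k-1}}\frac1{1-z_j}
\]
to $\sum|c_\alpha(f)|z^\alpha$. This expression is at most $2^{-k}$ if $n_k$ grows fast enough, and then $z\in\monH$ by (F3). On the other hand,
\[
S_{n_k}(z)\ge N_k\rho_{N_k}^2\ge\log n_k-(2B+5)\log\log n_k .
\]
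This proves the first statement, with $C'=2B+5$.

Suppose that $\psi$ characterizes $\monH$. By the first statement, the set of $n$ with $\psi(n)<\log n-C'\log\log n$ must be finite. But then the sequence of Corollary~\ref{family} with $a=1$ and $\gamma=3/4$ satisfies $S_n(z)\le\psi(n)$ for large $n$, although it is not in $\monH$.
\end{proof}

\section{$\ell_1$-multipliers of $\mathcal H_\infty$-Dirichlet series}\label{dirichlet}

By \cite[Remark 4.1]{BDFMS}, a completely multiplicative sequence $(b_n)$ is an $\ell_1$-multiplier for $\mathcal H_\infty$ if and only if $(b_{p_j})\in\monH$. Theorem~\ref{main} therefore sharpens the $\mathcal H_\infty$-part of \cite[Theorem 4.2]{BDFMS} as follows.

\begin{theorem}
Let $(b_n)$ be completely multiplicative, and let $c,C$ be the constants of Theorem~\ref{main}.
\begin{enumerate}
\item If $|b_{p_j}|<1$ for all $j$ and $\liminf_n\Delta_n\big((b_{p_j})\big)>C$, then $(b_n)$ is an $\ell_1$-multiplier for $\mathcal H_\infty$.
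\item If $(b_n)$ is an $\ell_1$-multiplier for $\mathcal H_\infty$, then $|b_{p_j}|<1$ for all $j$ and $\limsup_n\Delta_n\big((b_{p_j})\big)\ge c$.
\end{enumerate}
\end{theorem}

For an example, let $0<\beta<1$ and define $(b_n)$ on the primes by
\[
b_p=\Big(\frac{\max\{0,\ \log p-(\log p)^\beta\}}p\Big)^{1/2}.
\]
Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$, partial summation and $\log p_n=\log n+O(\log\log n)$ give
\[
\log n-S_n\big((b_{p_j})\big)\sim\beta^{-1}(\log n)^\beta .
\]
All these sequences lie in the boundary case of \eqref{old}. By the theorem, $(b_n)$ is an $\ell_1$-multiplier for $\mathcal H_\infty$ if $\beta>1/3$, and it is not one if $\beta<1/3$.

\end{document}
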